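\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\fa}{\mathfrak a}
\newcommand{\hg}{\widehat{\mathfrak g}}
\newcommand{\cA}{\mathcal A}
\newcommand{\sP}{\mathsf P}
\newcommand{\cs}{\mathsf s}
\newcommand{\ci}{\mathsf i}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\el}{\mathrm{ell}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\tr}{tr}

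\begin{document}

\title[The stable local trace formula for $p$-adic groups]
{The spectral side of the stable local trace formula for $p$-adic groups,
and a closed formula for Arthur's constants $\sigma(S)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mok and Peng computed the spectral side of the stable local trace formula for real
groups, in terms of Arthur's recursively defined constants $\sigma(S)$. We compute it
for every quasi-split $p$-adic group, without assuming the local Langlands
correspondence. It is diagonal in a basis of stable characters. Its coefficients are
given by a closed formula in terms of the zeros of rank one Plancherel densities.
We also solve Arthur's recursion: $\sigma(S)$ is an explicit sum of solid angles of
cones spanned by positive roots. In particular
$(-1)^{\operatorname{rank}S}\sigma(S)>0$ for every semisimple $S$.
\end{abstract}
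\maketitle

\section{Introduction}

\subsection{Known results}
Let $G$ be a connected reductive group over a local field $F$ of characteristic $0$.
The spectral side of Arthur's invariant local trace formula is an explicit Hermitian
form $I^G_\disc(f_1,f_2)$ \cite{A93}. Arthur \cite{A03} stabilized it, and
M{\oe}glin and Waldspurger \cite{MW} extended this to the twisted case:
\begin{equation}\label{stab}
I^G_\disc(f_1,f_2)=\sum_{G'}\iota(G,G')\,S^{G'}_\disc(f_1',f_2').
\end{equation}
The stable forms $S^{G'}_\disc$ are defined inductively by this identity, and their
coefficients are not computed in these works. The case where one function is cuspidal,
in which only elliptic characters contribute, is treated in \cite{A99a}, and further
for real groups in \cite{Peng}.

For $F=\R$, Mok and Peng \cite{MP} used Shelstad's theory of $L$-packets to prove
\begin{equation}\label{MP}
S^G_\disc(f_1,f_2)=\int_{\Phi_{s\text{-}\disc}(G,\zeta)}
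|\mathcal S_\phi|^{-1}\sigma(\overline S_\phi^\circ)\,
f_1^G(\phi)\overline{f_2^G(\phi)}\,d\phi .
\end{equation}
Here $\overline S_\phi=\Cent(\phi,\widehat G)/Z(\widehat G)^\Gamma$ and
$\mathcal S_\phi=\pi_0(\overline S_\phi)$, and $\phi$ runs over the bounded Langlands
parameters with $\overline S_\phi^\circ$ semisimple. They remark that their method
could be extended to $p$-adic groups for which the local Langlands correspondence is
known and all component groups are abelian, such as classical groups. I know of no
explicit formula for general $p$-adic groups. Even in \eqref{MP}, the numbers
$\sigma(S)$ are defined only by a recursion \cite[Theorem 8.1]{A90}, which does not
show their sign or whether they vanish.

\subsection{New results}
Let $B$ be an unordered basis of a Euclidean space, and $y$ a standard Gaussian
vector in that space. The solid angles of the cone on $B$ and of its dual cone are
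\[
\omega(B)=\mathbb P\big(y\in\cone B\big),\qquad
\omega^\vee(B)=\mathbb P\big(\langle y,\beta\rangle>0\text{ for all }\beta\in B\big).
\]
Put $\kappa(B)=\omega(B)\omega^\vee(B)$. In dimension $0$ all three numbers are $1$.

\begin{mainthm}\label{A}
Let $S$ be a connected complex reductive group with a maximal torus of dimension $r$,
character lattice $X$, roots $R\supset R^+$ and Weyl group $W$. Give $X_\R$ any
$W$-invariant inner product. Then, with $B$ running over bases of $X_\R$,
\begin{equation}\label{sigma}
\sigma(S)=\frac{(-1)^r}{|W|}\sum_{B\subset R^+}\frac{\omega(B)}{[X:\Z B]}
=\frac{(-1)^r}{|W|}\sum_{B\subset R}\frac{\kappa(B)}{[X:\Z B]} .
\end{equation}
If $x\in X_\R$ lies in no proper subspace spanned by roots, then also
\begin{equation}\label{sigmax}
\sigma(S)=\frac{(-1)^r}{|W|^2}\sum_{B\subset R^+}
\frac{\#\{w\in W: wx\in\cone B\}}{[X:\Z B]} .
\end{equation}
In particular $(-1)^r\sigma(S)>0$ whenever $S$ is semisimple.
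\end{mainthm}

This removes the recursion from \eqref{MP} and shows that every coefficient there is
non-zero. The same constants occur in the global stable multiplicity formula
\cite[Chapter 4]{A13}.

Now let $F$ be $p$-adic and $G$ quasi-split. We fix a unitary character $\zeta$ of a
central induced torus containing the split centre $A_G$, so that the spectral side
is a sum. (The formula for compactly supported functions follows by taking this torus
to be $A_G$ and integrating over $\zeta$.) For a Levi subgroup $M$, let $W(M)$ be its
relative Weyl group. Let $SD(M,\zeta)$ be the space of stable elliptic tempered
virtual characters of $M(F)$, with the elliptic inner product. Put
\[
\cA_M=Z(\widehat M)^\Gamma/Z(\widehat G)^\Gamma,\qquad X_M=X^*(\cA_M).
\]
Each non-zero $\beta\in X_M$ determines an endoscopic group $G[\beta]$, with dual
group $\Cent(\ker\beta,\widehat G)^\circ$. It contains $M$ as a Levi subgroup of
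corank at most one. For $\tau$ in Arthur's basis of elliptic characters of $M(F)$,
let $z(\beta,\tau)$ be the number of rank one factors of Harish-Chandra's
$\mu$-function of $G[\beta]$ that vanish at $\tau$. (The precise definition is in
\S\ref{mult}. If $\tau$ is a discrete series, this number is $0$ or $1$.) With
$\operatorname{mob}$ the M\"obius function, put
\begin{gather}
n_\beta(\tau)=\sum_{k\ge1}\operatorname{mob}(k)\,z(k\beta,\tau),\label{ndef}\\
\cs^G_M(\tau)=(-1)^{\dim\cA_M}\sum_{B\subset X_M}\frac{\kappa(B)}{[X_M:\Z B]}
\prod_{\beta\in B}n_\beta(\tau).\label{sdef}
\end{gather}
Here $B$ runs over the bases of $X_M\otimes\R$ contained in $X_M$. Only weights of
$\cA_M$ on $\operatorname{Lie}\widehat G$ contribute. We regard $z(\beta,\cdot)$,
$n_\beta$ and $\cs^G_M$ as operators that are diagonal in Arthur's basis.

\begin{mainthm}\label{B}
Let $G$ be any quasi-split connected reductive group over a $p$-adic field.
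\begin{enumerate}
\item The operators $n_\beta$ preserve $SD(M,\zeta)$. This space has an orthogonal
basis $\Phi(M,\zeta)$ of joint eigenvectors for $A_M(F)$ and all the $n_\beta$.
\item For any such bases, with $M$ running over the conjugacy classes of Levi
subgroups and $f_M(\varphi)=(\Ind_M^G\varphi)(f)$,
\[
S^G_\disc(f_1,f_2)=\sum_M\frac1{|W(M)|}\sum_{\varphi\in\Phi(M,\zeta)}
\frac{\cs^G_M(\varphi)}{\|\varphi\|^2}\,
f_{1,M}(\varphi)\overline{f_{2,M}(\varphi)} .
\]
\end{enumerate}
\end{mainthm}

Theorem \ref{B} makes every term of \eqref{stab} explicit, for every connected
reductive $p$-adic group, quasi-split or not. There is no restriction on the type of
$G$, on $p$, or on the $R$-groups. The proof uses Arthur's identity \eqref{stab} as an
input and does not reprove it.

Theorem \ref{B} is indexed by stable characters, and I do not construct Langlands
parameters for them. In \S\ref{param} we show that it becomes exactly \eqref{MP}
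whenever stable packets exist and the $\mu$-functions have the zeros predicted by
Langlands. That deduction needs neither abelian component groups nor endoscopic
character identities for the packets.

\subsection{Method}
The key step is Proposition \ref{key}. It converts Arthur's sum over the regular
elements of a Weyl coset into a sum over bases of roots. A sum over bases can be
stabilized term by term, because a basis $B$ is trivial on exactly $[X:\Z B]$
elements of the torus. This last device is modelled on Arthur's treatment of
unramified normalizing factors \cite{A99b}. Groups like $G[\beta]$ occur in Shahidi's
inductive definition of local factors \cite{Sh}. The proof of Proposition \ref{key}
uses the nearest point decomposition familiar from Langlands' combinatorial lemma and
from Kirwan's stratification for torus actions \cite{Ki}.

\section{An identity for Weyl cosets}

Let $V$ be a Euclidean space. Let $R\subset V$ be a reduced root system, not
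necessarily crystallographic or spanning $V$, with Weyl group $W$ and positive system
$R^+$. Let $\theta$ be an isometry of $V$ of finite order with $\theta R^+=R^+$. Put
$U=V^\theta$ and $d=\dim U$. Write $\bar\alpha$ for the orthogonal projection of
$\alpha$ to $U$. Since $U$ meets the positive chamber, $\bar\alpha\ne0$ for all
$\alpha\in R$. Call $u\in W\theta$ \emph{regular} if $V^u=0$.

\begin{proposition}\label{key}
Let $B$ run over the $d$-element subsets of $R$ whose projection $\bar B$ is a basis
of $U$. For almost every $x\in U$,
\[
\frac{|W^\theta|}{|W|}\det(1-\theta\,|\,U^\perp)
\sum_{u\in (W\theta)_\reg}\frac1{\det(1-u)}
=\sum_{B:\ x\in\cone\bar B}\omega^\vee(\bar B)=\sum_B\kappa(\bar B).
\]
Moreover $\det w=(-1)^d$ whenever $w\theta$ is regular.
\end{proposition}

\begin{proof}
An isometry $u$ has determinant $(-1)^{\operatorname{codim}V^u}$, which gives the last
assertion. The second equality follows from the first by averaging over a Gaussian
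$x$. We prove a $q$-analogue of the first.

Fix a real number $q>1$. For a $\theta$-stable subset $Y\subset R$, put
$\mathrm{wt}(Y)=\prod_O(q^{|O|}-1)$, where $O$ runs over the $\theta$-orbits in $Y$.
The weights of the $\theta$-stable subsets of $Y$ add up to $q^{|Y|}$. Let $y$ be a
standard Gaussian vector in $U$, and put $R_y=\{\alpha:\langle\alpha,y\rangle>0\}$.
This is uniformly distributed among the $\theta$-stable positive systems, which are
the $wR^+$ with $w\in W^\theta$. Put
\begin{gather*}
p=\E\,q^{|R_y\cap R^+|}=\frac1{|W^\theta|}\sum_{w\in W^\theta}q^{\ell(w)},\\
A=\E\sum_{\substack{Y=\theta Y\subset R_y\\ x\in\cone\bar Y}}\mathrm{wt}(Y),\qquad
D=\frac{|W^\theta|}{|W|}\sum_{u\in(W\theta)_\reg}\frac{\det(q-\theta)}{\det(q-u)} .
\end{gather*}
We claim that $A=D$ for generic $x$.

A \emph{flat} is an intersection $E$ of $U$ with a set of root hyperplanes. Let $R_E$
be the set of roots orthogonal to $E$, with Weyl group $W_E$. Write
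$x=x^E-\lambda_E$ with $x^E\in U\cap E^\perp$ and $\lambda_E\in E$. Let
$p_E,A_E,D_E$ be the quantities above for $(E^\perp,R_E,\theta,x^E)$. We show that
\begin{equation}\label{two}
\sum_E\frac{A_E}{p_E}=\frac{q^{|R^+|}}{p}=\sum_ED_E .
\end{equation}
(Thus the claim to be proved is, precisely, $A/p=D$; the factor $p$ tends to $1$ as
$q\to1$.)

\emph{The first equality in \eqref{two}.} For $x$ outside finitely many proper
subspaces, the following holds for every flat $E$. We have
$\langle\alpha,\lambda_E\rangle\neq0$ for $\alpha\notin R_E$, and $x^E$ lies in no
proper subspace of $U\cap E^\perp$ spanned by vectors $\bar\alpha$. Put
$N_E=\{\alpha:\langle\alpha,\lambda_E\rangle>0\}$. We assert that for each
$Y\subset R$ there is exactly one flat $E$ such that
\begin{equation}\label{near}
x^E\in\cone\overline{Y\cap R_E}\qquad\text{and}\qquad Y\setminus R_E\subset N_E .
\end{equation}
The point $v$ of $\cone\bar Y$ nearest to $x$ is characterized, among the points of
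this cone, by $\langle v-x,\alpha\rangle\ge0$ for $\alpha\in Y$ and
$\langle v-x,v\rangle=0$. Let $Y_0=\{\alpha\in Y:\langle v-x,\alpha\rangle=0\}$ and
$E=U\cap Y_0^\perp$. Then $v\in\cone\bar Y_0$ and $v-x\in E$. So $v=x^E$,
$Y_0=Y\cap R_E$, and \eqref{near} holds. Conversely, if $E$ satisfies \eqref{near},
the characterization gives $v=x^E$ and $Y_0=Y\cap R_E$. By genericity $\bar Y_0$
spans $U\cap E^\perp$, so $E=U\cap Y_0^\perp$.

Sort the $\theta$-stable subsets of $R_y$ according to $E$. This gives
\begin{equation}\label{sort}
q^{|R^+|}=\sum_E q^{|R_y\cap N_E|}
\sum_{\substack{Y_0=\theta Y_0\subset R_y\cap R_E\\ x^E\in\cone\bar Y_0}}
\mathrm{wt}(Y_0).
\end{equation}
The group $W_E^\theta$ preserves $N_E$ and the law of $y$, and it is transitive on the
$\theta$-stable positive systems of $R_E$. Hence the random variables $|R_y\cap N_E|$
and $R_y\cap R_E$ are independent. Since $(R^+\cap R_E)\cup N_E$ is a $\theta$-stable
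positive system, it follows that $p=p_E\cdot\E\,q^{|R_y\cap N_E|}$. Taking
expectations in \eqref{sort} now gives $q^{|R^+|}=\sum_E(p/p_E)A_E$.

\emph{The second equality in \eqref{two}.} Steinberg's formula for the twisted
Poincar\'e polynomial \cite[Theorem 2.1]{St}, combined with Molien's formula, states
that
\begin{equation}\label{steinberg}
\frac{q^{|R^+|}}{p}=\frac{|W^\theta|}{|W|}\sum_{u\in W\theta}
\frac{\det(q-\theta)}{\det(q-u)} .
\end{equation}
Let $u=w\theta$. Choose $v\in V^u$ orthogonal only to those roots that are orthogonal
to all of $V^u$. After conjugating by $W$, assume that $v$ is dominant. Then
$\theta v=w^{-1}v$ is dominant too, so $\theta v=v=wv$. Thus $w$ is a product of
reflections in roots orthogonal to $V^u$. It follows that $E=V^u$ is a flat and
$u\in W_E\theta$. If $g\in W$ and $gE\subset U$, then $hgv$ is dominant for some
$h\in W^\theta$. Then $hgv=v$, so $g\in W^\theta W_E$. Conversely $gE\subset U$ for
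all such $g$.

So in the $W$-conjugacy class of $u$, the elements whose fixed space lies in $U$ form
the proportion
\[
\frac{|W^\theta W_E|}{|W|}=\frac{|W^\theta|\,|W_E|}{|W|\,|W_E^\theta|},
\]
and their fixed spaces are the flats in the $W^\theta$-orbit of $E$. The right side of
\eqref{steinberg} is therefore
\[
\sum_E\frac{|W_E^\theta|}{|W_E|}\sum_{u\in W_E\theta,\ V^u=E}
\frac{\det(q-\theta)}{\det(q-u)}=\sum_ED_E .
\]

\emph{Conclusion.} If $0$ is not a flat, then $\bar R$ does not span $U$ and
$W\theta$ fixes a non-zero vector, so $A=D=0$. If $0$ is a flat, induction on $d$
gives $A_E/p_E=D_E$ for $E\neq0$, and \eqref{two} gives $A/p=D$. The excluded set of
$x$ is a finite union of proper subspaces, independent of $q$.

Divide by $(q-1)^d$ and let $q\to1$. Then $p\to1$, and $D/(q-1)^d$ tends to the left
side of the proposition. A set $Y$ contributing to $A$ has at least $d$ orbits. Only
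those with exactly $d$ orbits survive in the limit, with weight $\prod|O|$. This is
the number of ways to choose a set $B$ of orbit representatives. So $A/(q-1)^d$ tends
to $\E\,\#\{B\subset R_y:x\in\cone\bar B\}$, which is the middle term of the
proposition.
\end{proof}

\section{Proof of Theorem \ref{A}}

By \cite[Theorem 8.1]{A90}, $\sigma(S)=0$ if $S$ has infinite centre, and
\begin{equation}\label{rec}
\frac1{|W|}\sum_{w\in W_\reg}\frac{\det w}{\det(1-w)}
=\sum_t\frac{\sigma(S_t^\circ)}{|\pi_0(S_t)|}.
\end{equation}
Here $t$ runs over the semisimple classes whose connected centralizer $S_t^\circ$ is
semisimple. If $S$ is not semisimple, $R$ contains no basis and there is nothing to
prove. So let $S$ be semisimple, with maximal torus $T$.

For $t\in T$ put $R_t=\{\alpha:\alpha(t)=1\}$. The semisimple classes are the
$W$-orbits in $T$, and $\pi_0(S_t)=\operatorname{Stab}_W(t)/W(R_t)$. By Proposition
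\ref{key} with $\theta=1$, equation \eqref{rec} becomes, for almost every $x$,
\begin{equation}\label{rec2}
(-1)^r\sum_{B\subset R,\ x\in\cone B}\omega^\vee(B)
=\sum_{t\in T}|W(R_t)|\,\sigma(S_t^\circ).
\end{equation}
Put
\[
e(R_t)=(-1)^r\sum_{B\subset R_t,\ x\in\cone B}\frac{\omega^\vee(B)}{[X:\Z B]}.
\]
A basis $B\subset R$ lies in $R_t$ for exactly $[X:\Z B]$ elements $t$. So
$\sum_te(R_t)$ also equals the left side of \eqref{rec2}. By induction on $|R|$, we
have $e(R_t)=|W(R_t)|\sigma(S_t^\circ)$ for all non-central $t$. The central terms
then give $e(R)=|W|\sigma(S)$.

Since $\omega^\vee(B)=|W|^{-1}\#\{w:wB\subset R^+\}$, this is \eqref{sigmax} for
almost every $x$. The right side of \eqref{sigmax} is locally constant off the proper
subspaces spanned by roots, so the formula holds as stated. Averaging \eqref{sigmax}
and $e(R)$ over a Gaussian $x$ gives the two formulas \eqref{sigma}. All terms of the
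sums are positive, and there is at least one term. \qed

\begin{example}
We get $\sigma(SL_2)=-1/8$. In rank two, grouping the pairs of positive roots by
their angle gives
\[
\sigma(Sp_4)=\tfrac18\big(\tfrac3{16}+\tfrac3{16}+\tfrac3{16}\big)=\tfrac9{128},\qquad
\sigma(G_2)=\tfrac1{12}\big(\tfrac5{12}+\tfrac49+\tfrac38+\tfrac49+\tfrac5{12}\big)
=\tfrac{151}{864}.
\]
As a check, \eqref{rec} for $G_2$ reads
$\frac{35}{144}=\frac{151}{864}+\frac1{27}+\frac1{32}$. The absolute values
$\frac14,\frac9{64},\frac{151}{864}$ for the three adjoint groups agree with the
Yang--Mills matrix integrals tabulated in \cite{Pe,HY}. We do not use this.
\end{example}

\section{Results used from harmonic analysis}

From now on $F$ is a finite extension of $\mathbb Q_p$, with absolute Galois group
$\Gamma$. We consider triples $(G,Z,\zeta)$, where $Z\supset A_G$ is a central induced
torus and $\zeta$ is a unitary character of $Z(F)$. Test functions are smooth,
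$\zeta^{-1}$-equivariant and compactly supported modulo $Z(F)$.

The real spaces $\fa_M$ and $\fa_M^G$ have their usual meaning. Fix an inner product
on the real cocharacter space of a maximal torus, invariant under $\Gamma$ and the
absolute Weyl group. It identifies $\fa_M$ with its dual. Only its restriction to the
span of the coroots matters, and this is inherited by endoscopic groups and their
central extensions.

An endoscopic datum $(G',\mathcal G',s)$ is always equipped with an \emph{auxiliary
datum} \cite[\S2.2]{KS}. This is a central extension $\widetilde G'\to G'$ by an
induced torus, with an $L$-embedding $\mathcal G'\to{}^L\widetilde G'$ of unitary type.
Transfer factors are normalized to have absolute value one. For elliptic $G'$, the
transfer $f'$ is a test function for a triple
$(\widetilde G',\widetilde Z,\widetilde\zeta)$. We often omit the tildes.

\medskip\noindent
\textbf{(P1) $R$-groups} (Harish-Chandra, Silberger; see \cite[\S2]{A93}).
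Let $\pi$ be a unitary discrete series of a Levi subgroup $L$, with stabilizer $W_\pi$
in $W(L)$. Let $R^G(\pi)\subset\fa_L^G$ be the set of unit vectors along the reduced
roots $\alpha$ of $(G,A_L)$ whose rank one $\mu$-function $\mu_\alpha$ vanishes at
$\pi$. It is a $W_\pi$-stable root system, and its Weyl group $W_\pi^\circ$ lies in
$W_\pi$. For $M\supset L$ we have $R^M(\pi)=R^G(\pi)\cap\fa_M^\perp$.

The unitary self-intertwining operators $N(w,\pi)$ of $\Ind_L^G\pi$ form a projective
representation of $W_\pi$. They are scalar on $W_\pi^\circ$ and compatible with
induction in stages. Those indexed by the stabilizer of a chamber of $R^G(\pi)$ form a
basis of the commuting algebra. Put
$\Theta^G(\pi,w)(f)=\tr\big(N(w,\pi)\Ind_L^G\pi(f)\big)$.

\medskip\noindent
\textbf{(P2) Elliptic characters} \cite[\S3 and Corollary 6.2]{A93}.
Consider the $M(F)$-classes of triples $(L,\pi,\theta)$ with $L\subset M$,
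$R^M(\pi)=\emptyset$, $\theta\in W^M_\pi$, $\fa_L^\theta=\fa_M$ and
$\Theta^M(\pi,\theta)\ne0$. For each class fix the character
$\tau=\Theta^M(\pi,\theta)$, which is defined up to a scalar of absolute value one.
These characters form a basis $T_\el(M,\zeta)$ of the space $D(M,\zeta)$ of elliptic
tempered virtual characters with $Z(F)$-character $\zeta$.

Write $D(M,\zeta)=\bigoplus_\chi D(M,\zeta)_\chi$ according to the characters $\chi$
of $A_M(F)$. Each summand has countable dimension and carries the elliptic inner
product. We declare distinct summands orthogonal. The basis is then orthogonal, and
\[
\|\tau\|^2=|\Cent(\theta,W_\pi^M)|\,\det(1-\theta\,|\,\fa_L^M).
\]

\medskip\noindent
\textbf{(P3) The invariant form} \cite[\S3]{A93}.
Summing over the conjugacy classes of pairs $(L,\pi)$ with $Z(F)$-character $\zeta$,
\[
I^G_\disc(f_1,f_2)=\sum_{(L,\pi)}\frac1{|W_\pi|}\sum_{u\in W_{\pi,\reg}}
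\frac{\varepsilon_\pi(u)}{\det(1-u\,|\,\fa_L^G)}\,
\Theta^G(\pi,u)(f_1)\,\overline{\Theta^G(\pi,u)(f_2)} .
\]
Here regularity refers to $\fa_L^G$. If $u=w\theta$, with $w\in W_\pi^\circ$ and
$\theta$ preserving a chamber, then $\varepsilon_\pi(u)=\det w$.

\medskip\noindent
\textbf{(P4) Stability and the trace Paley--Wiener theorem}
(\cite[Proposition 3.5, \S\S4--5, Theorems 6.1 and 6.2]{A96}; see also
\cite[Chapters I and XI]{MW}). Let $G$ be quasi-split.
\begin{enumerate}
\item[(a)] $D(M,\zeta)$ is the direct sum of the subspace $SD(M,\zeta)$ of stable
characters and its orthogonal complement. The projection $\sP$ onto $SD(M,\zeta)$
commutes with $W(M)$ and $A_M(F)$.
\item[(b)] Let $M'$ be an elliptic endoscopic datum of $M$. Transfer sends stable
elliptic characters of $M'$ into $D(M,\zeta)$, and into $\ker\sP$ if
$\widehat M'\ne\widehat M$. Transfer commutes with parabolic induction.
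\item[(c)] The stable orbital integrals of $f$ vanish if and only if $f_M$ vanishes
on $SD(M,\zeta)$ for all $M$.
\item[(d)] Let $PW(M)$ be the space of linear forms on $D(M,\zeta)$ given by cuspidal
test functions on $M(F)$. The map $f\mapsto(f_M)_M$ has image
$\bigoplus_MPW(M)^{W(M)}$. The space $PW(M)$ is preserved by $h\mapsto h\circ\sP$ and
by $A_M(F)$. Each of its elements is supported on finitely many orbits of unramified
twists in $T_\el(M,\zeta)$. The restrictions of its elements to $D(M,\zeta)_\chi$ are
exactly the forms $(\,\cdot\,,\Theta)$ with $\Theta\in D(M,\zeta)_\chi$.
\end{enumerate}

\medskip\noindent
\textbf{(P5) Stabilization} (\cite[\S6, \S10]{A03}, \cite[Chapter X]{MW}).
For quasi-split $G$ there are forms $S^G_\disc(f_1,f_2)$, depending only on the stable
orbital integrals of $f_1$ and $f_2$, such that \eqref{stab} holds for all triples.
The sum is over the classes of elliptic endoscopic data, and
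\[
\iota(G,G')=|\Out_G(G')|^{-1}\,|Z(\widehat G')^\Gamma/Z(\widehat G)^\Gamma|^{-1}.
\]

The proofs of (P4) and (P5) use the fundamental lemma \cite{Ngo}. That of (P5) also
uses the weighted fundamental lemma. Waldspurger reduced the latter to statements on
Lie algebras in equal characteristic. These were proved for split groups by Chaudouard
and Laumon \cite{CL}, and in general in the recent preprint of Halleck-Dub\'e
\cite{HD}.

\section{The multiplicities $n_\beta$}\label{mult}

Let $G$ be quasi-split and $M$ a standard Levi subgroup. Write
$\hg=\bigoplus_\beta\hg_\beta$ for the weight decomposition of
$\operatorname{Lie}\widehat G$ under $\cA_M$. The character lattice of
$Z(\widehat M)/Z(\widehat G)$ has a basis permuted by $\Gamma$, namely the simple
roots outside $\widehat M$. Its group of $\Gamma$-fixed points is therefore connected,
and so equals $\cA_M$. Thus $\cA_M$ is a torus, and the distinct restrictions of these
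simple roots form a basis of $X_M$. The same holds for the simple roots attached to
any $F$-parabolic subgroup with Levi factor $M$. We have $X_M\otimes\R=\fa_M^G$. Put
$d=\dim\fa_M^G$.

An element $t\in\cA_M$ defines an endoscopic datum $G_t$, with
\[
\widehat G_t=\Cent(t,\widehat G)^\circ,\qquad
\mathcal G_t=\widehat G_t\cdot{}^LM .
\]
The group $Z_t=Z(\widehat G_t)^\Gamma/Z(\widehat G)^\Gamma$ is the common kernel in
$\cA_M$ of the weights that are trivial on $t$. The datum is elliptic if and only if
$Z_t$ is finite. In that case we call $t$ elliptic.

The group $M$ is a Levi subgroup of $G_t$. Let $\widetilde M$ be its preimage in
$\widetilde G_t$. On ${}^LM$, the auxiliary embedding differs from the canonical map
${}^LM\to{}^L\widetilde M$ by a central cocycle. Up to a constant of absolute value
one, transfer between $M$ and $\widetilde M$ is therefore pull-back followed by
multiplication by a unitary character of $\widetilde M(F)$. We write
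$\Theta\mapsto\Theta_t$ for this operation on characters and representations of $M(F)$
and of its Levi subgroups. It preserves the elliptic inner product and commutes with
$\sP$. Up to scalars of absolute value one, it maps $T_\el(M,\zeta)$ bijectively onto
$T_\el(\widetilde M,\widetilde\zeta)$.

Let $\tau$ be attached to $(L,\pi,\theta)$. The root system $R^{G_t}(\pi_t)$ does not
depend on the choices made. Indeed, $\mu$-functions are unchanged by pull-back to a
central extension and by twisting with a character of the ambient group. Two auxiliary
data differ by such a twist on their fibre product \cite[I.2.5]{MW}. Also, the
identification of $M$ with a Levi subgroup of $G_t$ is unique up to $M_{\rm ad}(F)$.
These automorphisms extend to $G_t$, because $Z(M)/Z(G_t)$ is an induced torus.

Write a non-zero $\beta\in X_M$ as $kb$, with $b$ primitive and $k\ge1$. Take $t$
generic subject to $b(t)=e^{2\pi i/k}$. Then
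$\operatorname{Lie}\widehat G_t=\bigoplus_{j\in\Z}\hg_{j\beta}$, so $\mathcal G_t$
depends only on $\beta$. We define
\[
G[\beta]=G_t,\qquad z(\beta,\tau)=\tfrac12\,|R^{G[\beta]}(\pi_t)| .
\]
This number is $0$ if no positive multiple of $\beta$ is a weight. So the sum
\eqref{ndef} is finite, and M\"obius inversion gives
$z(\beta,\tau)=\sum_{j\ge1}n_{j\beta}(\tau)$.

\begin{lemma}\label{nlem}
\begin{enumerate}
\item If $n_\beta(\tau)\ne0$, then $\beta$ is a weight of $\cA_M$ on $\hg$.
\item For primitive $b$, the number of roots in $R^G(\pi)$ whose projection to
$\fa_M^G$ is a positive multiple of $b$ is $\sum_{j\ge1}n_{jb}(\tau)$.
\item Let $t$ be elliptic. The torus attached to $(\widetilde G_t,\widetilde M)$ is
$\cA_M/Z_t$. For a non-zero character $\beta$ of this torus,
$n_\beta^{G_t}(\tau_t)=n_\beta(\tau)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $\beta=kb$ as above. Some $mb$ with $m\ge k$ is a weight. Choose a parabolic
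subgroup for which the ray of $b$ is simple. The restrictions of the simple roots form
a basis of $X_M$, so $b$ is one of them. A root restricting to $mb$ is built, through
a chain of roots, by adding simple roots one at a time. Each of these restricts to $0$
or $b$. Hence $b,2b,\dots,mb$ are all weights.

(2) The group $G[b]$ is the Levi subgroup of $G$ whose roots project into $\R b$. No
root in $R^G(\pi)$ projects to $0$, since $R^M(\pi)=\emptyset$. So the number in
question is $z(b,\tau)$.

(3) Both tori equal $(Z(\widehat M)/Z(\widehat G_t))^\Gamma$. Since $t\in Z_t$, we
have $\beta(t)=1$. So $G_t[k\beta]$ and $G[k\beta]$ are defined by the same subgroup
of ${}^LG$, for every $k$. An auxiliary datum for the former, composed with the one for
$G_t$, is an auxiliary datum for the latter. Hence the numbers $z(k\beta,\cdot)$
agree.
\end{proof}

Write $n_B=\prod_{\beta\in B}n_\beta$, and put
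\[
\ci^G_M(\tau)=(-1)^d\sum_{B\subset X_M}\kappa(B)\,n_B(\tau).
\]

\begin{lemma}\label{comb}
We have
$\displaystyle\ci_M^G(\tau)=\sum_{t\text{ elliptic}}|Z_t|^{-1}\,\cs_M^{G_t}(\tau_t)$.
\end{lemma}

\begin{proof}
Let $B$ be a basis with $n_B(\tau)\neq0$. By Lemma \ref{nlem}(1) it consists of
weights. So $B$ is trivial on $t$ if and only if it is trivial on $Z_t$, and in that
case $t$ is elliptic. Moreover $[X_M:\Z B]=|Z_t|\,[X^*(\cA_M/Z_t):\Z B]$. By Lemma
\ref{nlem}(3),
\[
|Z_t|^{-1}\cs^{G_t}_M(\tau_t)=(-1)^d\sum_{B\text{ trivial on }t}
\frac{\kappa(B)\,n_B(\tau)}{[X_M:\Z B]} .
\]
Each $B$ is trivial on exactly $[X_M:\Z B]$ elements $t$.
\end{proof}

\begin{proposition}\label{inv}
We have
\[
I^G_\disc(f_1,f_2)=\sum_M\frac1{|W(M)|}\sum_{\tau\in T_\el(M,\zeta)}
\frac{\ci^G_M(\tau)}{\|\tau\|^2}\,f_{1,M}(\tau)\overline{f_{2,M}(\tau)} .
\]
\end{proposition}

\begin{proof}
Fix $(L,\pi)$ and a coset $\mathfrak c$ of $W_\pi^\circ$ in $W_\pi$. The product
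$J(\pi,u)=\Theta^G(\pi,u)(f_1)\overline{\Theta^G(\pi,u)(f_2)}$ is constant on
$\mathfrak c$. Each chamber of $R^G(\pi)$ is preserved by exactly one
$\theta\in\mathfrak c$, and this $\theta$ preserves exactly $|(W_\pi^\circ)^\theta|$
chambers. Its fixed space is $\fa_M$ for a Levi subgroup $M\supset L$.

Apply Proposition \ref{key} to $(\fa_L^G,R^G(\pi),\theta)$, and average over the
$|W_\pi^\circ|$ chambers. We get
\[
\sum_{u\in\mathfrak c_\reg}\frac{\varepsilon_\pi(u)}{\det(1-u\,|\,\fa_L^G)}
=\sum_{\substack{\theta\in\mathfrak c\\ \text{preserving a chamber}}}
\frac{c(\pi,\theta)}{\det(1-\theta\,|\,\fa_L^M)},
\]
where $c(\pi,\theta)=(-1)^{\dim\fa_M^G}\sum_{B\subset R^G(\pi)}\kappa(\bar B)$.
Insert this in (P3). The result is a sum over $G(F)$-classes of triples
$(L,\pi,\theta)$ with $\theta$ preserving a chamber:
\[
I^G_\disc(f_1,f_2)=\sum_{(L,\pi,\theta)}
\frac{c(\pi,\theta)\,J(\pi,\theta)}{|\Cent(\theta,W_\pi)|\det(1-\theta\,|\,\fa_L^M)} .
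\]

An element $\theta\in W_\pi$ with fixed space $\fa_M$ lies in $W_\pi^M$. It preserves
a chamber if and only if $\fa_M$ lies in no root hyperplane, that is,
$R^M(\pi)=\emptyset$. If $\Theta^M(\pi,\theta)=0$, then $J(\pi,\theta)=0$. The
remaining classes are the $W(M)$-orbits of the triples in (P2), and for them
$J(\pi,\theta)=f_{1,M}(\tau)\overline{f_{2,M}(\tau)}$. The group
$\Cent(\theta,W_\pi)$ maps onto the stabilizer in $W(M)$ of the class of the triple,
with kernel $\Cent(\theta,W_\pi^M)$. With the formula for $\|\tau\|^2$, this gives the
stated weights.

Finally, $\kappa$ depends only on the rays of the basis vectors. So Lemma
\ref{nlem}(2) gives $c(\pi,\theta)=\ci_M^G(\tau)$.
\end{proof}

\section{Proof of Theorem \ref{B}}

For every triple with $G$ quasi-split, define
\begin{equation}\label{Sigma}
\Sigma^G(f_1,f_2)=\sum_M\frac1{|W(M)|}\sum_{\tau\in T_\el(M,\zeta)}
\frac{\cs^G_M(\tau)}{\|\tau\|^2}\,f_{1,M}(\sP\tau)\overline{f_{2,M}(\sP\tau)} .
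\end{equation}
This form is stable by (P4c). The sum is finite. Indeed, by (P4d) it involves finitely
many compact families $\tau_\lambda$, with $\lambda\in i\fa_M^G$. A rank one
$\mu$-function is a non-zero rational function of one variable \cite{Wa}. So
$n_\beta(\tau_\lambda)\neq0$ confines $\langle\lambda,\beta\rangle$ to a closed
discrete set, and $n_B(\tau_\lambda)\ne0$ confines $\lambda$ to a closed discrete set.

\subsection*{Step 1: Levi subgroups of endoscopic groups}
Let $G'$ be an elliptic endoscopic datum of $G$, and $M'$ a Levi subgroup of $G'$.
Then $M'$ is an elliptic endoscopic datum of a Levi subgroup $M$ of $G$. Call the pair
$(G',M')$ \emph{principal} if $\widehat M'=\widehat M$. In that case
$\mathcal G'\supset{}^LM$, so the pair is equivalent to $(G_t,M)$ for an elliptic
$t\in\cA_M$, unique up to $W(M)$.

For any function $J$ on equivalence classes of principal pairs,
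\begin{equation}\label{count}
\sum_{G'}\frac1{|\Out_G(G')|}\sum_{M'}\frac{J(G',M')}{|W^{G'}(M')|}
=\sum_M\frac1{|W(M)|}\sum_{t\text{ elliptic}}J(G_t,M),
\end{equation}
where $M'$ runs over the $G'(F)$-classes that give principal pairs. This is a case of
a standard rearrangement \cite[\S9]{A99a}. To check it, let $Q$ be the stabilizer of a
pair in $\widehat G$, modulo $\widehat M$. On the one hand, $Q$ is the stabilizer of
$t$ in $W(M)$. On the other hand, $Q$ maps onto the stabilizer of the class of $M'$ in
$\Out_G(G')$, with kernel $W^{G'}(M')$. So both sides give the class of the pair the
weight $|Q|^{-1}$.

\subsection*{Step 2: $S^G_\disc=\Sigma^G$}
Suppose first that $f_{i,M}=f_{i,M}\circ\sP$ on $D(M,\zeta)$, for all $M$ and
$i=1,2$. Expand $\sum_{G'}\iota(G,G')\Sigma^{G'}(f_1',f_2')$ as a sum over pairs
$(G',M')$. By (P4b), the non-principal pairs contribute $0$. For a pair $(G_t,M)$, we
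have $f'_{i,\widetilde M}(\sP\tau_t)=c\,f_{i,M}(\sP\tau)=c\,f_{i,M}(\tau)$, with
$|c|=1$ and $c$ independent of $i$. By \eqref{count},
\[
\sum_{G'}\iota(G,G')\Sigma^{G'}(f_1',f_2')
=\sum_M\frac1{|W(M)|}\sum_\tau
\Big(\sum_{t\text{ elliptic}}\frac{\cs^{G_t}_M(\tau_t)}{|Z_t|}\Big)
\frac{f_{1,M}(\tau)\overline{f_{2,M}(\tau)}}{\|\tau\|^2}.
\]
By Lemma \ref{comb} and Proposition \ref{inv}, this equals $I^G_\disc(f_1,f_2)$.

Compare this with \eqref{stab}. By induction on the dimension of the derived group,
$S^{G'}_\disc=\Sigma^{G'}$ for $G'\ne G$. Hence
$S^G_\disc(f_1,f_2)=\Sigma^G(f_1,f_2)$ for these functions.

For a general $f$, (P4d) provides $f^\natural$ with $f^\natural_M=f_M\circ\sP$ for all
$M$. By (P4c), $f$ and $f^\natural$ have the same stable orbital integrals. Both
$S^G_\disc$ and $\Sigma^G$ are stable, so they agree on all functions.

\subsection*{Step 3: the operators $z(\beta,\cdot)$ preserve stability}
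If $G[\beta]=M$, the operator is zero. Otherwise, since $\Theta\mapsto\Theta_t$
commutes with $\sP$, we may replace $(G,M)$ by $(\widetilde G[\beta],\widetilde M)$.
So assume that $M$ is a maximal proper Levi subgroup of $G$. Take $Z=A_G$ and any
$\zeta$. We must show that $z(\tau)=\frac12|R^G(\pi)|$ preserves $SD(M,\zeta)$. Note
that $\ci^G_M=-z/2$.

We first show that \emph{if $z(\tau)\ne0$, then the character $\tau$ is fixed by
$W(M)$}. Let $C$ be a chamber of $R^G(\pi)$ preserved by $\theta$, and let $\rho\neq0$
be the sum of the corresponding positive roots. Then $\theta\rho=\rho$, so $\rho$
spans the line $\fa_M^G$. The longest element $w_0$ of $W_\pi^\circ$ commutes with
$\theta$ and sends $\rho$ to $-\rho$. So it represents the non-trivial element of
$W(M)$, and $w_0\tau=\epsilon\tau$ for a scalar $\epsilon$.

The stabilizer of $C$ in $W_\pi$ fixes $\rho$, and $W_\pi^M$ fixes $\rho\in C$. So
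this stabilizer equals $W_\pi^M$. By (P1), the commuting algebras of $\Ind_L^M\pi$ and
$\Ind_L^G\pi$ coincide. Distinct constituents of the former therefore induce to
distinct irreducible representations, so $\Ind_M^G\tau\neq0$. Since
$\Ind_M^Gw_0\tau=\Ind_M^G\tau$, we get $\epsilon=1$.

Now let $h_1,h_2\in PW(M)$. By (P4d), we can choose $f_1$ and $f_2$ whose components
at $M$ are the $W(M)$-averages of $h_1\circ\sP$ and $h_2\circ(1-\sP)$, and whose other
components vanish. Use Step 2 to expand the right side of \eqref{stab} over pairs
$(G',M')$. The function $f_1$ kills the non-principal terms, and $f_2$ kills the
principal terms. So $I^G_\disc(f_1,f_2)=0$. By Proposition \ref{inv} and the
invariance just proved,
\[
\sum_\tau\frac{z(\tau)}{\|\tau\|^2}\,h_1(\sP\tau)\,\overline{h_2((1-\sP)\tau)}=0 .
\]
This sum is finite. Translating $h_1$ by $A_M(F)$ shows that the part with any given
central character $\chi$ vanishes separately.

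Let $\Theta_1,\Theta_2\in D(M,\zeta)_\chi$, with $\sP\Theta_1=\Theta_1$ and
$\sP\Theta_2=0$. Choose $h_i$ restricting to $(\,\cdot\,,\Theta_i)$ on
$D(M,\zeta)_\chi$. The identity becomes $(\Theta_2,z\Theta_1)=0$. Hence $z\Theta_1$ is
stable.

\subsection*{Step 4: conclusion}
By Step 3 and \eqref{ndef}, the $n_\beta$ preserve each space $SD(M,\zeta)_\chi$. Only
finitely many of them are non-zero, and they are diagonal in a common orthogonal basis
of $D(M,\zeta)_\chi$. So $SD(M,\zeta)_\chi$ is the orthogonal sum of their joint
eigenspaces. These have countable dimension, and Gram--Schmidt gives part (1).

On $D(M,\zeta)_\chi$ we have $f_{i,M}\circ\sP=(\,\cdot\,,\Theta_i)$ with $\Theta_i$
stable, by (P4d). The corresponding part of the inner sum in \eqref{Sigma} is
$(\cs^G_M\Theta_2,\Theta_1)$. Expanding this in the basis $\Phi(M,\zeta)$ gives
part (2). \qed

\section{Comparison with Langlands parameters}\label{param}

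For a discrete series, the numbers $n_\beta$ are very restricted.

\begin{proposition}\label{root}
Let $\pi$ be a discrete series of $M(F)$, and let $b\in X_M$ be primitive. Then
$n_{kb}(\pi)=0$ for $k\ge3$, and
\[
(n_b(\pi),n_{2b}(\pi))\in\{(0,0),\ (1,0),\ (0,1),\ (-1,1)\}.
\]
Suppose that $(-1,1)$ occurs for no $b$. Then $\{\beta:n_\beta(\pi)=1\}$ is the root
system of a connected complex reductive group $S_\pi$ with maximal torus $\cA_M$, and
$\cs_M^G(\pi)=|W(S_\pi)|\,\sigma(S_\pi)$.
\end{proposition}

\begin{proof}
We have $z(\beta,\pi)\in\{0,1\}$. If it equals $1$, the relative Weyl group of $M$ in
$G[\beta]$ contains the reflection $w_\beta$. On the dual side $w_\beta$ is
represented in $\widehat G[\beta]$, so it fixes $\ker\beta$ pointwise. Hence
\begin{equation}\label{integral}
x-w_\beta x\in\Z\beta\qquad(x\in X_M).
\end{equation}
Taking $\beta=kb$ and $x=b$ gives $k\le2$. So $n_{2b}=z(2b,\pi)$ and
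$n_b=z(b,\pi)-z(2b,\pi)$, which gives the list.

If $(-1,1)$ does not occur, then $n_\beta(\pi)=1$ implies $z(b,\pi)=1$, and so
$w_\beta\in W_\pi^\circ$. By transport of structure, $n_{w\gamma}(w\pi)=n_\gamma(\pi)$
for $w\in W(M)$. So the reflections $w_\beta$ preserve the set in question. By
\eqref{integral}, it defines a reduced root datum. Now apply Theorem \ref{A}.
\end{proof}

The conjectural theory of $L$-packets predicts that $(-1,1)$ never occurs, and that
stable elliptic characters involve only discrete series. I have not proved either
statement, and Theorem \ref{B} needs neither. The next corollary is conditional on
hypotheses that imply both.

\begin{corollary}\label{cor}
Suppose that the following hold for every Levi subgroup $M$ of $G$, including $G$.
\begin{enumerate}
\item[(H1)] $SD(M,\zeta)$ has an orthogonal basis $\{\Theta_\phi\}$, indexed
$W(M)$-equivariantly by the bounded discrete Langlands parameters $\phi$ of $M$ with
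character $\zeta$. Each $\Theta_\phi$ is a combination of discrete series, and
$\|\Theta_\phi\|^2=|\mathcal S^M_\phi|$, the order of the component group of $\phi$
for $M$.
\item[(H2)] If $\pi$ occurs in $\Theta_\phi$, then $z(\beta,\pi)\neq0$ if and only if
$\phi$ fixes a non-zero vector of $\bigoplus_{j\ge1}\hg_{j\beta}$.
\end{enumerate}
For $\phi$ discrete for $M$, put $f^G(\phi)=f_M(\Theta_\phi)$. Then, summing over the
bounded parameters of $G$ with character $\zeta$,
\[
S^G_\disc(f_1,f_2)=\sum_{\phi}|\mathcal S_\phi|^{-1}\sigma(\overline S_\phi^\circ)\,
f_1^G(\phi)\overline{f_2^G(\phi)} .
\]
The coefficient of $\phi$ is non-zero if and only if $\overline S_\phi^\circ$ is
semisimple.
\end{corollary}

The norm in (H1) is that of the expected stable character
$\sum_\rho\dim(\rho)\,\Theta_{\pi_\rho}$, whether or not $\mathcal S_\phi^M$ is
abelian. Hypothesis (H2) is what Langlands' conjectural formula for $\mu$-functions
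(see \cite{Sh}) says about their zeros.

\begin{proof}
Let $\phi$ be discrete for $M$. Then $\cA_M$ is a maximal torus of
$\overline S_\phi^\circ$, and the root spaces are the non-zero spaces
$\hg_\beta^\phi$ with $\beta\neq0$. They are lines, and there is at most one on each
ray. So (H2) says that $z(\beta,\pi)=\sum_{j\ge1}\dim\hg_{j\beta}^\phi$. Equivalently,
$n_\beta(\pi)=\dim\hg_\beta^\phi$. Thus $\Theta_\phi$ is a joint eigenvector, and
Theorem \ref{A} gives
\[
\cs_M^G(\Theta_\phi)=|W_\phi^\circ|\,\sigma(\overline S_\phi^\circ),
\]
where $W_\phi^\circ$ is the Weyl group of $\overline S_\phi^\circ$.

The bounded parameters of $G$ correspond to the $W(M)$-orbits of such $\phi$, as $M$
varies. Let $W_\phi$ be the stabilizer of $\phi$ in $W(M)$. In Theorem \ref{B}, the
orbit of $\phi$ has total coefficient
\[
\frac{|W_\phi^\circ|\,\sigma(\overline S_\phi^\circ)}{|W_\phi|\,|\mathcal S_\phi^M|}.
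\]
The normalizer of $\cA_M$ in $\overline S_\phi$, taken modulo $\cA_M$, maps onto
$W_\phi$ with kernel $\mathcal S_\phi^M$. It also maps onto $\mathcal S_\phi$ with
kernel $W_\phi^\circ$. So
$|W_\phi||\mathcal S_\phi^M|=|W_\phi^\circ||\mathcal S_\phi|$, which gives the
formula. The last assertion follows from Theorem \ref{A}.
\end{proof}

\begin{example}
The proof treats each $M$ separately. Let $G$ be split and $M$ a split maximal torus.
Then (H1) is local class field theory. Hypothesis (H2) holds because
$\mu_\alpha(\chi)=0$ exactly when $\chi\circ\alpha^\vee=1$. So for every split
$p$-adic group, the principal series part of $S^G_\disc$ has the form \eqref{MP}. For
instance, the representation unitarily induced from the trivial character of $M(F)$
has coefficient $\sigma(\widehat G/Z(\widehat G))\ne0$. For $G=G_2$ this is $151/864$.
\end{example}

\end{document}
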